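\documentclass[aps]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\prt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cp}{\mathbb{C}_+}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Growth and spreading of the snake instability of dark solitons
in a flow of Bose-Einstein condensate past a concave corner}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The linear evolution of a localized disturbance of a dark soliton of arbitrary depth is studied.
The dispersion law of the snake instability is shown to have an exact integral representation with
a positive measure. This gives an explicit bound for the growth on every ray $y=ut$. In particular,
the instability front moves no faster than $2\sqrt2\,c$, where $c$ is the long-wave slope of the
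growth rate, so that oblique solitons of all depths are only convectively unstable for Mach numbers
$M\ge\sqrt{8/3}$. The growth rate is proved to have a single maximum, which is enclosed between
closed-form bounds. For the corner flows simulated earlier these bounds differ by less than 4\%.
\end{abstract}

\maketitle

A plane dark soliton is unstable with respect to long bending waves. This was found first for
shallow solitons \cite{kp-1970,zakharov} and then for all solitons of the Gross-Pitaevskii (GP)
equation \cite{kt-1988}; a rigorous proof of the instability was given in \cite{rt-2010}.
Nevertheless, long oblique solitons appear in simulations of a supersonic flow of Bose-Einstein
condensate (BEC) past an obstacle \cite{egk-2006}. Kamchatnov and Pitaevskii \cite{kp08} explained
this by a transition to convective instability: a fast flow removes the growing disturbance from
the vicinity of the obstacle. The same question arises for the solitons at the edge of a dispersive
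shock in a flow past a corner \cite{slender,hi-2009}. Kamchatnov and Korneev \cite{kk-2010}
computed their maximal growth rate $\Ga_{max}$ numerically and found that the simulated decay time
is proportional to $1/\Ga_{max}$. They also proposed that solitons survive along a wall of length
$l$ if $\Ga_{max}l/U\ll1$, where $U$ is the flow velocity along the wall. This estimate follows the
center of the unstable packet and ignores its spreading.

The spreading velocity was later identified with the minimal group velocity of stable bending
waves \cite{kk-2011}, in agreement with the criterion of \cite{kp08}. Hoefer and Ilan
\cite{hi-2012} computed the corresponding critical Mach number, $1<M_{cr}\lesssim1.4374$, and
applied it to oblique shocks (see also \cite{hek-2017}). These arguments assume that the dispersion
law can be continued to complex wave numbers and that no other saddle points contribute. The law
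itself is known in closed form only in the shallow limit. Otherwise it has been described by
expansions \cite{psk-1995,hi-2012,ga-2021}, by interpolation \cite{kp08}, or numerically. The aim
of this paper is to construct the continuation for solitons of every depth and to deduce from it,
without such assumptions, explicit bounds for the growth and spreading of disturbances.

We start from the GP equation $i\psi_t+\tfrac12\Delta\psi+(1-|\psi|^2)\psi=0$ and its soliton
\begin{equation}\label{sol}
  \psi_s=k\tanh k\zeta+iV,\qquad \zeta=x-Vt,\qquad k=\sqrt{1-V^2},\qquad 0\le V<1 .
\end{equation}
Put $\psi=\psi_s+\phi_1+i\phi_2$. The real vector $\phi=(\phi_1,\phi_2)$ obeys the linearized
equation
\begin{equation}\label{lin}
  i\phi_t=\si\big(L-\tfrac12\prt_y^2\big)\phi,\qquad
  \si=iJ,\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
  L=\begin{pmatrix}\tfrac12A^\dagger A&VA^\dagger\\ VA&\tfrac12AA^\dagger+2V^2-2k^2\end{pmatrix},
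\end{equation}
where $A=\prt_\zeta+2k\tanh k\zeta$. Norms and scalar products refer to $L^2(d\zeta)$, and scalar
products are antilinear in the first argument. A mode $\chi(\zeta)e^{i(py-\om t)}$ satisfies
\begin{equation}\label{ev}
  (L+z-\om\si)\chi=0,\qquad z=p^2/2 .
\end{equation}
The operator $L$ is real and self-adjoint, $\si^2=1$, and $\si L\si-L$ is bounded. We have
\begin{equation*}
  2\la\phi,L\phi\ra=\|A\phi_1+2V\phi_2\|^2+\la\phi_2,(-\prt_\zeta^2-2k^2\sech^2k\zeta)\phi_2\ra ,
\end{equation*}
and the last operator has only one negative level. Hence $L\ge0$ on a subspace of codimension one.
Its only negative eigenvalue is $-z_c=-p_c^2/2$ \cite{kt-1988}, where
\begin{equation}\label{pc}
  p_c^2=k^2q,\qquad 4\nu^2q=(3+q)(1-q),\qquad \nu=V/k,\qquad 0<q\le1 .
\end{equation}
The eigenvector is $f=(-6\nu\sech k\zeta\tanh k\zeta,\ (3+q)\sech k\zeta)$, as substitution shows.
For $0<p<p_c$ there is an unstable mode with $\om=i\Ga(p)$. Its long-wave slope \cite{kt-1988} will
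be denoted by
\begin{equation}\label{c}
  c=k/\sqrt3 .
\end{equation}

Our main result is the following. {\it Let $\phi$ solve Eq.~(\ref{lin}) with initial data in
$H^1(\mathbb R^2)$ that vanish for large $|y|$. For every $\varepsilon>0$ there is a constant $C$
such that, for all $y$ and all $t>0$,
\begin{equation}\label{main}
  \|\phi(\cdot,y,t)\|\le C\exp\big\{t\,[\,G(|y|/t)+\varepsilon\,]\big\},
\end{equation}
where $G(u)=0$ for $u\ge2\sqrt2\,c$ and
\begin{equation}\label{G}
  G(u)=\frac{cp_c}{8}\,(3-r)^{3/2}(1+r)^{1/2},\qquad r=\sqrt{1+u^2/c^2},\qquad
  0\le u\le2\sqrt2\,c .
\end{equation}}
On the ray $y=0$ this gives $\Ga_{max}\le cp_c/2$, which we improve afterwards to a two-sided
estimate.

First, we construct the dispersion law. It is convenient to prescribe the ratio $w=\om/z$ rather
than the wave number. Write $L=L_+-g\la g,\cdot\,\ra$ with $g=\sqrt{z_c}\,f/\|f\|$, so that
$L_+\ge0$ and $L_+g=0$. For $\om$ and $w$ in the upper half-plane $\Cp$ consider
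\begin{equation*}
  D=L_+/\om+1/w-\si .
\end{equation*}
We have $\im\la\phi,D\phi\ra\le-d\|\phi\|^2$ with $d=\im w/|w|^2$, and the opposite inequality
holds for $D^\dagger$. Thus $D$ is invertible and $\|D^{-1}\|\le1/d$. Equation (\ref{ev}) reads
$\om D\chi=g\la g,\chi\ra$. It is solvable exactly when
\begin{equation}\label{fix}
  \om=N(\om),\qquad N(\om)=\la g,\chi\ra,\qquad \chi=D^{-1}g ,
\end{equation}
and $\chi$ is then the only solution up to a factor. The scalar product of $D\chi=g$ with $g$ gives
\begin{equation}\label{proj}
  \la g,(1/w-\si)\chi\ra=z_c ,
\end{equation}
so that $\|\chi\|\ge\sqrt{z_c}/(1+1/|w|)$. Also $\im N\ge d\|\chi\|^2$ and $|N|\le z_c/d$.
Therefore, for fixed $w$, the analytic function $N$ maps $\Cp$ into a compact subset of $\Cp$. By
the Schwarz-Pick lemma it has exactly one fixed point $\om(w)$, and $|N'|<1$ there. The implicit
function theorem shows that $\om(w)$ is analytic. (That one negative direction allows at most one
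such root is familiar from operator theory in Pontryagin spaces; see, e.g., \cite{sww}.)

As a function of $\lambda=-1/w$, the frequency $\om$ maps $\Cp$ into itself and obeys
$|\om|\le z_c/\im\lambda$. By Nevanlinna's theorem \cite{akhiezer}, any such function has the form
$\om=\int d\mu(\tau)/(\tau-\lambda)$ with a finite positive measure $\mu$. This measure has three
simple properties. Complex conjugation of (\ref{ev}) gives $\om(-\bar w)=-\overline{\om(w)}$, so
$\mu$ is even. Equation (\ref{proj}) gives $z=z_c+\la\si g,\chi\ra\to z_c$ as $w\to0$ along the
imaginary axis, so the mass of $\mu$ is $z_c$. Finally,
$\im z\,\|\chi\|^2=\im\om\,\la\chi,\si\chi\ra$ implies $\im(\om+z)\ge0$. The left side is, up to a
factor $\pi$, the Poisson integral of $(1-\tau)d\mu$, so $\mu$ is supported in $|\tau|\le1$.
Passing to $s=\tau^2$, we obtain the exact dispersion law in parametric form:
\begin{equation}\label{rep}
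  \frac{p^2}{2}=z=Z(w^2),\qquad \om=wz,\qquad Z(X)=\int_{[0,1]}\frac{d\mu(s)}{1-sX},\qquad w\in\Cp .
\end{equation}
We write $m_j=\int s^jd\mu$, so that $m_0=z_c$.

For $w=i\eta$ we get $z>0$ and $\om=i\Ga$ with $\Ga=\eta z$. The vector $\chi$ can then be chosen
real, and $(L+z)\chi=-\Ga J\chi$. To bound $\Ga$ we use the translation mode
$e=(k^2\sech^2k\zeta,0)$ and the bounded vector $e_V=(\prt_V(k\tanh k\zeta),1)$. They satisfy
\begin{equation*}
  Le=0,\qquad Le_V=Je,\qquad \|e\|^2=4k^3/3,\qquad \la e_V,Je\ra=-2k .
\end{equation*}
Multiply $e_V$ by a smooth cutoff of width $R$ and call the result $e_R$. The commutator of $L$
with the cutoff contributes $O(R^{-1/2})$ to $Le_R$ and $O(R^{-1})$ to the quadratic form. Hence
$Le_R\to Je$ and $\la e_R,Le_R\ra\to-2k$. Moreover, $\la\chi,L\chi\ra=-z\|\chi\|^2$ and
$\Ga\la Je,\chi\ra=z\la e,\chi\ra$. The form of $L$ cannot be negative definite on a plane, so its
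Gram determinant on $\chi,e_R$ is not positive. In the limit this gives
\begin{equation*}
  2kz\|\chi\|^2\le\la Je,\chi\ra^2\le\frac{z^2}{\Ga^2}\,\frac{4k^3}{3}\|\chi\|^2 ,
\end{equation*}
that is, $\Ga\le cp$. Since $\Ga^2/z=\eta^2Z(-\eta^2)$ increases to $m_{-1}$ as $\eta\to\infty$,
\begin{equation}\label{mm1}
  m_{-1}\le2c^2 .
\end{equation}
In particular, $\mu$ has no atom at $s=0$. Thus $Z(X)$ is real only for real $X$, and $p$ decreases
from $p_c$ to $0$, with nonzero derivative, as $\eta$ runs over $(0,\infty)$. Consequently these are
all the unstable modes with real $p>0$.

Next, we compare the law (\ref{rep}) with an elementary one. Let $w$ lie in the open first quadrant
$Q$, so that $X=w^2\in\Cp$. Then $z$ and $Xz$ lie in $\Cp$. Hence both $p=\sqrt{2z}$ and the phase
velocity $v=\om/p=wp/2$ lie in $Q$, and $\arg p<\arg v$. Introduce
$d_j=\int s^j|1-sX|^{-2}d\mu$. Then
\begin{equation*}
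  z=d_0-\bar Xd_1,\qquad z-z_c=X(d_1-\bar Xd_2),\qquad
  v^2=\tfrac12Xz=\tfrac12(d_{-1}-\bar Xd_0-m_{-1}) .
\end{equation*}
The Cauchy-Schwarz inequality and (\ref{mm1}) yield
\begin{equation}\label{wedge}
\begin{split}
  \im\big[z\,\overline{(c^2+v^2)}\big]&=(c^2-\tfrac12m_{-1})\im z+\tfrac12(d_{-1}d_1-d_0^2)\im X\ge0,\\
  \im\frac{z-z_c}{v^2}&=\frac{2(d_0d_2-d_1^2)}{|z|^2}\im X\ge0 .
\end{split}
\end{equation}
The growth exponent of a mode on the ray $y=ut$, $u>0$, is
\begin{equation*}
  h=\im(\om-up)=\im[p(v-u)] .
\end{equation*}
In this paragraph and the next we measure $p$ in units of $p_c$, velocities in units of $c$, and
$h$ in units of $cp_c$. Put $p_0=\sqrt{1+v^2}\in Q$ and $h_0=\im[p_0(v-u)]$. We claim that
\begin{equation}\label{comp}
  h\le\max(0,h_0)\qquad\text{whenever}\quad \re v\le u/2 .
\end{equation}
Denote the arguments of $p$, $p_0$, $v$ and $1/(u-v)$ by $\delta$, $\delta_0$, $\gamma$ and
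$\vartheta$. The condition $\re v\le u/2$ gives $0<\vartheta\le\gamma$, and (\ref{wedge}) takes the
form
\begin{equation*}
  \delta_0\le\delta,\qquad |p|^2\sin2(\gamma-\delta)\le|p_0|^2\sin2(\gamma-\delta_0).
\end{equation*}
Now $h=|u-v||p|\sin(\vartheta-\delta)$, and similarly for $h_0$. If $h>0$, then
$\delta_0\le\delta<\vartheta$. Hence $h_0>0$ and
\begin{equation*}
  \frac{h^2}{h_0^2}\le\frac{F(\delta)}{F(\delta_0)},\qquad
  F(\delta)=\frac{\sin^2(\vartheta-\delta)}{\sin2(\gamma-\delta)} .
\end{equation*}
We have $F'/F=2\cot2(\gamma-\delta)-2\cot(\vartheta-\delta)<0$, because
$0<\vartheta-\delta<2(\gamma-\delta)<\pi$. This proves (\ref{comp}).

The function $h_0$ is explicit. Let $v=a+ib$ and $Y=(\re p_0)^2-a^2$. Separation of the real and
imaginary parts of $p_0^2=1+v^2$ gives $b^2Y=(Y+a^2)(1-Y)$. Thus $0<Y<1$ and
\begin{equation}\label{h0}
  h_0=(Y+2a^2-ua)\sqrt{(1-Y)/Y} .
\end{equation}
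On the line $a=u/4$ the first factor is $Y-u^2/8$. For $u^2\ge8$ it is negative. For $u^2<8$ the
maximum of $h_0$ is attained at $Y=(1+r)/4$ and equals (\ref{G}). Furthermore, if $a\le u/4$ and
$h_0>0$, then $Y>2a^2$ and therefore $b^2<3/2$. Returning to the original units, we conclude that
\begin{equation}\label{barrier}
  h\le G(u)\quad\text{if}\quad\re v=u/4;\qquad\qquad
  (\im v)^2<\tfrac32c^2\quad\text{if}\quad \re v\le u/4\ \text{ and }\ h>0 .
\end{equation}

These inequalities provide the required deformation of the Fourier contour. Fix $\Lambda>G(u)$
outside the countable set of critical values of $h$ and $\Ga$, and consider
\begin{equation*}
  \Omega=\{w\in Q:\ \re v<u/4,\ h>\Lambda\}.
\end{equation*}
The identity
\begin{equation*}
  h=(2\re v-u)\im p+|z|\im w
\end{equation*}
shows that $|z|\im w>\Lambda$ in $\Omega$. The bound $|z|\le z_c|w|/\im w$ then gives
$|w|>\Lambda/z_c$. The relation $|z|=2|v|^2/|w|^2$ gives $\im w>\Lambda|w|^2/(2|v|^2)$, where $v$
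is bounded by (\ref{barrier}). Hence the closure of $\Omega$ is a compact subset of $\Cp$. By
(\ref{barrier}), its boundary contains no point with $\re v=u/4$. The boundary therefore consists
of the part of the imaginary $w$ axis where $\Ga\ge\Lambda$, and of finitely many analytic arcs in
$Q$ on which $h=\Lambda$ and $\im p>0$.

We also need the spectral projection $\Pi$ of $H_p=\si(L+p^2/2)$ onto the unstable mode. Take
$\chi=D^{-1}g$ and the left null vector $\tilde\chi=(D^\dagger)^{-1}g$ of (\ref{ev}). From
$N'=\la\tilde\chi,L_+\chi\ra/\om^2$ and $\la\tilde\chi,D\chi\ra=\om$ we find
$\la\tilde\chi,(1/w-\si)\chi\ra=\om(1-N')$. Differentiation of (\ref{ev}) with respect to $w$ then
gives
\begin{equation*}
  \la\tilde\chi,\si\chi\ra=w^2(1-N')\,dz/dw .
\end{equation*}
This does not vanish on the imaginary axis. Hence the unstable eigenvalue is algebraically simple
and
\begin{equation}\label{Pi}
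  \Pi\,dp=\frac{\chi\,\la\tilde\chi,\si\,\cdot\,\ra}{\la\tilde\chi,\si\chi\ra}\,dp
  =\frac{\chi\,\la\tilde\chi,\si\,\cdot\,\ra}{p\,w^2(1-N')}\,dw .
\end{equation}
The last expression is analytic near the closure of $\Omega$. The Fourier transform
$\hat\phi_0(p)$ of the initial data is an entire function. By Cauchy's theorem the integral
\begin{equation}\label{unst}
  \frac1{2\pi}\int_{p>0,\ \Ga(p)>\Lambda}e^{ipy+\Ga t}\,\Pi\hat\phi_0(p)\,dp
\end{equation}
can be moved to the arcs $h=\Lambda$. For $y\ge ut$ we have $|e^{i(py-\om t)}|\le e^{\Lambda t}$ on
these arcs, so the norm of (\ref{unst}) is at most $Ce^{\Lambda t}$. Negative $p$ contribute the
complex conjugate.

It remains to estimate the rest of the solution, including the continuous spectrum. Let $K=L_++z$
for $0\le z\le z_c$ and $K=L+z$ for $z>z_c$. Then $K\ge0$ and $\|\si K\si-K\|\le C_0$ uniformly in
$z$. Suppose that $(K-\om\si)\phi=\Phi$ with $\|\phi\|=1$ and $\im\om\ge\varepsilon$. Taking the
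scalar product with $\phi$, dividing by $\om$ and taking the imaginary part, we obtain
$E=\la\phi,K\phi\ra\le|\om|\|\Phi\|/\varepsilon$. The scalar product with $\si\phi$ gives
$|\om|\le\sqrt{E(E+C_0)}+\|\Phi\|$. Together these imply
\begin{equation*}
  \varepsilon\le2\|\Phi\|+\sqrt{C_0\|\Phi\|}.
\end{equation*}
The same holds for the adjoint. Thus $\mathcal R=(K-\om\si)^{-1}$ is bounded uniformly for
$\im\om\ge\varepsilon$ and all $z\ge0$.

For $z\le z_c$ the inverse of $L+z-\om\si$ equals
$\mathcal R+\mathcal Rg\la g,\mathcal R\,\cdot\,\ra/(1-\la g,\mathcal Rg\ra)$. Since
$\om\mathcal Rg=\mathcal RK\si g-\si g$, the denominator tends to $1$ uniformly as
$|\om|\to\infty$. For $z>0$ its only possible zero in $\Cp$ is $i\Ga(p)$. For $z=0$ it has no zero
there: by Hurwitz's theorem such a zero would persist for small $z$, contrary to $\Ga\le cp$. Hence
the resolvent of $H_p$ is bounded on $\im\om\ge\Lambda+\varepsilon$, uniformly in real $p$,
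provided that we restrict $H_p$ to the range of $1-\Pi$ when $\Ga(|p|)>\Lambda$. Near the removed
pole this follows from the maximum principle.

We now use the Gearhart-Pr\"uss theorem in its quantitative form \cite{hs-2010}. If a semigroup on
a Hilbert space satisfies $\|e^{-itH}\|\le e^{C_0t}$, and $\|(H-\om)^{-1}\|\le C_1$ for
$\im\om\ge\Lambda'$, then $\|e^{-itH}\|\le Ce^{\Lambda't}$ with $C$ depending only on $C_0$, $C_1$
and $\Lambda'$. The first hypothesis holds because $\|H_p-H_p^\dagger\|$ is finite and independent
of $p$. Since $\int\|\hat\phi_0\|dp<\infty$, the rest of the solution has norm at most
$Ce^{(\Lambda+\varepsilon)t}$ for all $y$.

Thus $\|\phi\|\le Ce^{(\Lambda+\varepsilon)t}$ for $y\ge ut$, and by reflection for $y\le-ut$, with
$\Lambda$ arbitrarily close to $G(u)$. In particular $\Ga_{max}\le G(0)$, since $\Omega$ would
otherwise have to contain points with $h$ close to $\Ga_{max}>G(0)$ on the line $\re v=u/4$ for
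small $u$. (A direct proof of this bound is given in the next paragraph.) Hence the estimate with
exponent $G(0)+\varepsilon$ holds for all $y$. The function $G$ is continuous, nonincreasing and
eventually zero, so finitely many values of $u$ suffice to obtain (\ref{main}).

To estimate the growth rate itself, we return to $X=-\eta^2$, where $\Ga=\eta Z(-\eta^2)$. The
functions $1/s$ and $1/(1+s\eta^2)$ both decrease, so Chebyshev's integral inequality gives
$Z/m_0+\eta^2Z/m_{-1}\le1$. Jensen's inequality gives $Z\ge m_0^2/(m_0+\eta^2m_1)$. With
(\ref{mm1}) these become
\begin{equation}\label{two}
  \frac{c^2p^2}{\rho}\Big(1-\frac{p^2}{p_c^2}\Big)\le\Ga^2(p)\le
  c^2p^2\Big(1-\frac{p^2}{p_c^2}\Big),\qquad \rho=\frac{2c^2m_1}{m_0^2}\ge1 .
\end{equation}
A law of this shape appears as a variational approximation in \cite{mb-2015}, and two-sided
variational estimates for bright solitons go back to \cite{ls-1978}.

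The constant $\rho$ can be found exactly. Second-order perturbation theory for the eigenvalue
$-z_c$ of $L$ gives $z=z_c-\Ga^2W+o(\Ga^2)$ with $W=\la Jf,(L+z_c)^{-1}Jf\ra/\|f\|^2$. Comparison
with (\ref{rep}) shows that $\rho=2c^2W$. We pass to the variable $k\zeta$, call it $\zeta$ again,
and put $B=\prt_\zeta+2\tanh\zeta$ and $\kappa=3+q$. Then
\begin{equation*}
  Jf=(\kappa\sech\zeta,\ 6\nu B\sech\zeta),\qquad \|f\|^2=2\kappa(3+q^2)/q .
\end{equation*}
The operator $BB^\dagger=-\prt_\zeta^2-2\sech^2\zeta+4$ has the normalized continuum eigenfunctions
$(i\xi-\tanh\zeta)e^{i\xi\zeta}/\sqrt{2\pi(1+\xi^2)}$, with eigenvalues $\ell^2=\xi^2+4$. The
function $B\sech\zeta=\sech\zeta\tanh\zeta$ is orthogonal to its bound state and has the spectral
measure $\tfrac12(1+\xi^2)dP$, where $dP=\tfrac\pi4\sech^2(\pi\xi/2)\,d\xi$. It follows that the
projection of $\sech\zeta$ on the kernel of $B$ has squared norm $\tfrac32(1+\int\ell^{-2}dP)$. On
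this kernel, in the first component, $2(L+z_c)/k^2$ acts as multiplication by $q$. On the
continuum it acts as the matrix
\begin{equation*}
  \mathcal M=\begin{pmatrix}\ell^2+q&2\nu\ell\\2\nu\ell&\xi^2+4\nu^2+q\end{pmatrix},\qquad
  \det\mathcal M=(\xi^2+1)(\xi^2+3+2q),
\end{equation*}
and $Jf$ is represented there by $\mathbf n=(\kappa/\ell,6\nu)$. Using (\ref{pc}), we find
\begin{equation*}
  (1+\xi^2)\,\mathbf n\cdot\mathcal M^{-1}\mathbf n=
  \frac\kappa q\Big[9(1-q)-\frac{3\kappa}{\ell^2}+\frac{16q^2}{\xi^2+3+2q}\Big].
\end{equation*}
When the two contributions are added, the terms with $\ell^{-2}$ cancel, and we obtain
\begin{equation}\label{rho}
  \rho=\frac{2\,(9-3q+8q^2I)}{3\,(3+q^2)},\qquad
  I=\frac\pi4\int_{-\infty}^{\infty}\frac{\sech^2(\pi\xi/2)}{\xi^2+3+2q}\,d\xi .
\end{equation}
Since $I<1/3$, we always have $\rho\le2$, and $\rho\to2$ in the shallow limit. For $V=0$ we get
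$I\cong0.1892$ and $2/\rho\cong1.597$. The numerical fit of the slope at the cutoff in \cite{kp08}
corresponds to $1.596$.

The upper bound can be sharpened by using $s\le1$. Apply Jensen's inequality to $1/(1+s\eta^2)$
with the measure $(1-s)d\mu/s$, whose mass is $M_0=m_{-1}-m_0$ and whose first moment is
$M_1=m_0-m_1$. This gives
\begin{equation*}
  (1+\eta^2)Z(-\eta^2)\le m_0+\frac{\eta^2M_0M_1}{M_0+\eta^2M_1}.
\end{equation*}
The right side increases with $M_0$, so we may replace $m_{-1}$ by $2c^2$. Introduce
\begin{equation}\label{rho1}
  \beta=\frac{z_c}{2c^2}=\frac{3q}4,\qquad s_*=\frac{1-\rho\beta}{1-\beta},\qquad
  \rho_1=1+\frac{(\rho-1)\beta}{\beta+s_*}.
\end{equation}
After rearrangement the inequality reads
\begin{equation*}
  \frac{z_c}{\Ga}\ge\frac1\eta+\beta\eta+\frac{(\rho-1)\beta\eta}{1+s_*\eta^2}
  \ge\frac1\eta+\beta\eta+(\rho_1-1)\min\Big(\frac1\eta,\beta\eta\Big)\ge2\sqrt{\beta\rho_1}.
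\end{equation*}
Together with (\ref{two}) this yields, for every $V$,
\begin{equation}\label{Gmax}
  \frac{cp_c}{2\sqrt\rho}\le\Ga_{max}\le\frac{cp_c}{2\sqrt{\rho_1}} .
\end{equation}
For the black soliton, $0.257<\Ga_{max}<0.265$. The ratio of the two bounds never exceeds
$\sqrt2$. For background density $n$ one replaces $V$ by $V/\sqrt n$ and multiplies $\Ga$ by $n$.
In Table I the bounds are evaluated for the parameters of Ref.~\cite{kk-2010}. All five numerical
values of that paper lie between them.

\smallskip
\begin{center}
Table I. Bounds (\ref{Gmax}), rounded outwards, and the numerical growth rates of
Ref.~\cite{kk-2010} (Mach number $M=2.5$, corner angle $\alpha$).

\smallskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\alpha$ & $n$ & $V$ & lower bound & $\Ga_{max}$ from \cite{kk-2010} & upper bound\\
\hline
$52^\circ$ & 4.16 & 0.07 & 1.070 & 1.09 & 1.099\\
\hline
$47^\circ$ & 3.82 & 0.13 & 0.977 & 0.99 & 1.004\\
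\hline
$42^\circ$ & 3.48 & 0.19 & 0.881 & 0.89 & 0.906\\
\hline
$37^\circ$ & 3.12 & 0.26 & 0.773 & 0.79 & 0.797\\
\hline
$32^\circ$ & 2.80 & 0.35 & 0.666 & 0.68 & 0.689\\
\hline
\end{tabular}
\end{center}
\smallskip

The inequality $\rho\le2$ also determines the shape of the growing packet. Let
$\theta=(s\eta^2-1)/(s\eta^2+1)$, and let $\mathbb E$ denote the average with weight proportional
to $d\mu/(1+s\eta^2)$. Differentiation of $\Ga=\eta Z(-\eta^2)$ gives
\begin{equation*}
  \eta\prt_\eta\Ga=-\Ga\,\mathbb E\theta,\qquad
  (\eta\prt_\eta)^2\Ga=\Ga\,(2\mathbb E\theta^2-1).
\end{equation*}
With $x_\pm=\mathbb E(1\pm\theta)^{-1}$ we have
\begin{equation*}
  2\ge\rho\ge\frac{m_{-1}m_1}{m_0^2}=\frac{x_+}{x_-^2}\,\mathbb E\frac{1+\theta}{(1-\theta)^2}
  \ge x_+\Big(2-\frac1{x_-}\Big).
\end{equation*}
For $|\theta|<1$ one has $(1\mp\theta)^{-1}\ge\tfrac12(1\pm2\theta)^2$, with equality only at
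$\theta=\pm\tfrac12$. If $\mathbb E\theta=0$ and $\mathbb E\theta^2\ge\tfrac12$, this would give
$x_\pm>\tfrac32$, in contradiction with the preceding inequality. Hence every critical point of
$\Ga(p)$ is a nondegenerate maximum, and there is exactly one such point $p_m$. We can now apply
Laplace's method to (\ref{unst}) with any $0<\Lambda<\Ga_{max}$. For $y=O(\sqrt t)$ it gives
\begin{equation}\label{packet}
  \phi=\frac{e^{\Ga_{max}t}}{\sqrt t}\Big[\exp\Big(-\frac{y^2}{2|\Ga''(p_m)|t}\Big)
  \chi(\zeta)\re\big(a_0e^{ip_my}\big)+o(1)\Big],
\end{equation}
where $\chi$ is the real unstable mode at $p_m$, and $a_0\ne0$ unless $\Pi\hat\phi_0(p_m)=0$. In
the linear stage a generic localized disturbance therefore acquires a universal shape and grows on
the time scale $1/\Ga_{max}$, as observed in \cite{kk-2010}.

Thus, we can replace the estimate of Ref.~\cite{kk-2010} by inequalities that take spreading into
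account. Let the condensate flow along the soliton with velocity $U$, so that $l=y+Ut$ is the
distance downstream from the initial disturbance. Since $4(3-r)(1+r)\le(3+r)^2$ for $r\ge1$, we
have $G(u)\le\tfrac12cp_c(1-u^2/8c^2)$ for $u\le2\sqrt2\,c$. If $U\ge2\sqrt2\,c$, this parabola
lies below its tangent $\mathcal K(U-u)$, and (\ref{main}) gives
\begin{equation}\label{ampl}
  \|\phi\|\le C\exp\big[\mathcal K\max(l,0)+\varepsilon t\big],\qquad
  \mathcal K=\frac{cp_c}{U+\sqrt{U^2-8c^2}} .
\end{equation}
Since $\varepsilon$ is arbitrary, there is no exponential growth in time at any fixed $l$. The
instability is therefore convective in the Briggs-Bers sense that the growth exponent at a fixed
point is not positive. By (\ref{packet}), the center of the packet is amplified at the spatial rate
$\Ga_{max}/U$. Hence the actual spatial amplification rate lies between $\Ga_{max}/U$, the value
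used in \cite{kk-2010}, and $\mathcal K$.

For a stationary oblique soliton the Mach number is given by $M^2=U^2+V^2$. The condition
$U\ge2\sqrt2\,c$ then becomes
\begin{equation}\label{Mach}
  M^2\ge1+\tfrac53k^2 ,
\end{equation}
which holds at every depth if $M\ge\sqrt{8/3}\cong1.633$. For the flow past a corner we treat the
edge of the shock as an isolated soliton, as in \cite{kk-2010,hi-2012}. For unit incident density
and $M\sin\alpha\le2$, its background density is $n=(1+\tfrac12M\sin\alpha)^2$, and its velocity
relative to that background is $V=1-\tfrac12M\sin\alpha$ \cite{slender,hae-08}. Then
$c^2=(n-V^2)/3=\tfrac23M\sin\alpha$ and $U=M\cos\alpha$. This soliton is only convectively unstable
whenever
\begin{equation}\label{corner}
  M\ge\frac{16\sin\alpha}{3\cos^2\alpha}.
\end{equation}
For $M=2.5$ this covers $\alpha\le23^\circ$.

All these statements belong to the linear theory and do not describe the formation of vortices.
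Condition (\ref{Mach}) is sufficient, and we have not proved that the exact threshold equals the
minimal group velocity. Our bound for the front velocity exceeds the numerical value of
\cite{hi-2012} by 14\% for the black soliton. In the shallow limit it exceeds the known value
$\sqrt3\,c$ \cite{kp08} by the factor $\sqrt{8/3}$, although both Mach numbers then tend to $1$.

Finally, the proof of (\ref{main}) used only a few properties of the soliton. The operator $L$ is
real and self-adjoint, has exactly one negative eigenvalue and no other negative spectrum, and
$\si L\si-L$ is bounded. There are a null vector $e$ and a solution of $Le_V=Je$ with
$\la e_V,Je\ra<0$ which admits the cutoff described above. Therefore (\ref{main}) holds, with
$c^2=\|e\|^2/(2|\la e_V,Je\ra|)$, for any soliton with these properties, whatever the
nonlinearity. An example is the bright soliton of the focusing cubic equation, where $e$ is the
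phase mode. Within this class of operators neither $G$ nor the constant $2\sqrt2$ can be lowered.
Indeed, the matrix $L=\mathrm{diag}(-z_c,0)$ has all these properties, and its dispersion law is
exactly $p=p_cp_0$. The maximum of (\ref{h0}) on the line $\re v=u/4$ is then attained at the
saddle point $v=(u+i\sqrt{8c^2-u^2})/4$, and the disturbance grows with the exponent $G(u)$ itself.

\end{document}
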